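\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{The minimum degree threshold for monochromatic odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$k$-Ramsey} for $H$ if each of its $k$-edge-colourings contains a monochromatic copy of $H$. Jenssen and Skokan showed that, for large odd $n$, the smallest complete graph that is $k$-Ramsey for $C_n$ has $N=2^{k-1}(n-1)+1$ vertices. We show that every graph on $N$ vertices with minimum degree larger than $(1-2^{-k})N$ is already $k$-Ramsey for $C_n$. The bound on the degree is best possible.

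This settles Schelp's problem for long odd cycles and any number of colours, at the threshold conjectured by Benevides, {\L}uczak, Scott, Skokan and White (2012). The result was known for two colours and, asymptotically, for three.
\end{abstract}

\section{Introduction}

A graph is \emph{$k$-Ramsey} for $H$ if every $k$-colouring of its edges yields a monochromatic copy of $H$, and the \emph{Ramsey number} $r_k(H)$ is the order of the smallest complete graph with this property. A conjecture attributed to Bondy and Erd\H{o}s predicts that $r_k(C_n)=2^{k-1}(n-1)+1$ for odd $n>3$. Two colours were dealt with in the 1970s \cite{FS,Rosta}. For three colours, {\L}uczak \cite{Luczak} proved the formula asymptotically, and Kohayakawa, Simonovits and Skokan \cite{KSS} proved it for large $n$. Jenssen and Skokan \cite{JS} then established it for every $k$ and large $n$. Day and Johnson \cite{DJ} showed that it fails when $k$ is large in terms of $n$.

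The upper bounds for three or more colours rest on {\L}uczak's method. It uses the regularity lemma to trade long cycles in a complete graph for \emph{connected matchings}, that is, matchings inside one component, in an almost complete graph. Letzter \cite{Letzter} proved that one can return to complete graphs: if each vertex has at most $d$ non-neighbours, the passage costs $O_k(d)$ vertices. It is natural to ask how many edges can be missing before there is any cost at all. Schelp \cite{Schelp} posed this question for Ramsey numbers: which minimum degree guarantees that a graph on $r_k(H)$ vertices is $k$-Ramsey for $H$?

Benevides, {\L}uczak, Scott, Skokan and White \cite{BLSSW} proved, for large $N$, that every $2$-coloured graph on $N$ vertices with minimum degree larger than $3N/4$ has monochromatic cycles of all lengths from $4$ to $\ceil{N/2}$. This had been conjectured by Li, Nikiforov and Schelp \cite{LNS}. For $k$ colours, the authors of \cite{BLSSW} conjectured that $(1-2^{-k})N$ is the degree threshold for cycles of lengths up to $\ceil{N/2^{k-1}}$. {\L}uczak and Rahimi \cite{LR} confirmed this asymptotically for long odd cycles and three colours. Our main result establishes the threshold exactly, for every number of colours.

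\begin{thm}\label{thm:main}
Let $k\ge3$ and let $N$ be sufficiently large. If $G$ is a graph on $N$ vertices with $\delta(G)>(1-2^{-k})N$, then every $k$-colouring of $G$ contains a monochromatic $C_\ell$ for every integer $\ell$ with $2^k\le \ell\le\ceil{N/2^{k-1}}$.
\end{thm}

The degree condition is optimal for every $N$. Indeed, the $2^k$-partite Tur\'an graph has minimum degree $\lfloor(1-2^{-k})N\rfloor$ and is a union of $k$ bipartite graphs. The upper bound on $\ell$ is optimal for odd cycles even when $G=K_N$: take $2^{k-1}$ almost equal cliques in one colour, and cover the remaining edges by $k-1$ bipartite graphs. Finally, blow-ups of the colourings in \cite{DJ} show that the lower bound on $\ell$ has to grow with $k$.

Taking $N=2^{k-1}(n-1)+1$ answers Schelp's question for long odd cycles.

\begin{cor}
Let $k\ge3$ and let $n$ be a sufficiently large odd integer. Every graph on $N=2^{k-1}(n-1)+1$ vertices with minimum degree larger than $(1-2^{-k})N$ is $k$-Ramsey for $C_n$.
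\end{cor}

The case of complete graphs is the theorem of Jenssen and Skokan, which our proof does not use. Our argument gives no explicit bound on how large $N$ must be. It also does not address the boundary case $\delta(G)=(1-2^{-k})N$, which the conjecture in \cite{BLSSW} covers too.

\subsection{$2$-matchings}

A \emph{$2$-matching} is a vertex-disjoint union of edges and odd cycles, and its \emph{order} is its number of vertices. The statement about connected matchings behind Theorem~\ref{thm:main} holds with no error terms and for graphs of all orders.

\begin{thm}\label{thm:matching}
Let $k\ge1$ and let $G$ be a $k$-coloured graph on $N$ vertices with $\delta(G)>(1-2^{-k})N$. Then some non-bipartite monochromatic component of $G$ contains a $2$-matching of order at least $N/2^{k-1}$.
\end{thm}

\subsection{Overview of the proof}

We describe a hypothetical counterexample by a weighted structure of bounded size, called a template. Each colour splits the template into bipartite pieces and pieces with no large $2$-matching. Each element is assigned a subcube of $\{0,1\}^k$: coordinate $i$ records its side if its piece of colour $i$ is bipartite, and is free otherwise. We spread the weight of each element evenly over its subcube. We then bound the second moment of the resulting function by charging each pair of elements with intersecting subcubes to its two members.

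For complete graphs this takes a few lines. In general, the obvious charging rule fails only for subcubes of dimension one and two, and a more careful rule repairs it. Equality forces the cube to be tiled by points, edges and squares. This covers the original graph by sets that use, essentially, at most two colours each, and one of these sets is too large to avoid the cycle.

\subsection{Background}

The encoding by subcubes comes from Jenssen and Skokan \cite{JS}, who use it to set up a nonlinear optimisation problem. The idea of merging small components, so that the vertices fall into boundedly many types, is taken from Letzter \cite{Letzter}. The four-part colouring that we call a grid is familiar from the two-colour problem \cite{BLSSW,GS}. The main new ingredients are the charging argument and the analysis of its cases of equality.

\subsection{Structure of the paper}

In Section~\ref{sec:templates} we state two results about templates, Theorems~\ref{thm:bound} and~\ref{thm:tiles}, and deduce Theorems~\ref{thm:main} and~\ref{thm:matching} from them. Section~\ref{sec:cube} sets up the second moment argument. Theorem~\ref{thm:bound} is proved in Section~\ref{sec:proofs}, first in a simplified form, and Theorem~\ref{thm:tiles} is proved in Section~\ref{sec:equality}.

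\section{From coloured graphs to templates}\label{sec:templates}

We use the following standard duality theorem for $2$-matchings (see \cite[Chapter 6]{LP}).

\begin{lem}\label{lem:cover}
The vertex set of any graph has a partition $\{H,K,T\}$ such that every edge meets $H$ or lies in $K$, and $2|H|+|K|$ is the largest order of a $2$-matching.
\end{lem}

\begin{defn}
A \emph{template} with $k$ colours consists of a finite set $V$ of \emph{types}, with positive weights $w(u)$, and, for each $i\in[k]$, a partition of $V$ into \emph{$i$-pieces}. Each $i$-piece is of one of two kinds.
\begin{itemize}
\item A \emph{bipartite} piece is split into two \emph{sides}. Two of its types are \emph{$i$-joined} if they lie in opposite sides.
\item A \emph{small} piece is split into a \emph{head} $H$, a \emph{core} $K$ and a \emph{tail} $T$, where $2w(H)+w(K)\le2$. Two of its types, possibly equal, are \emph{$i$-joined} if one is in $H$ or both are in $K$.
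\end{itemize}
Sides, heads, cores and tails may be empty. Two types are \emph{joined} if they are $i$-joined for some $i$. We write $F(u)$ for the set of types not joined to $u$, which may include $u$, and require that
\[ w(F(u))\le1\qquad\text{for every type }u. \]
\end{defn}

Note that $w(H)\le1$ and $w(H\cup K)\le2-w(H)$ in every small piece.

\begin{thm}\label{thm:bound}
Every template with $k$ colours has total weight at most $2^k$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
If the statement fails, there is a real $d<N/2^k$ such that $\delta(G)\ge N-d$ and every $2$-matching in a non-bipartite monochromatic component has order at most $2d$. Take the vertices as types, each of weight $1/d$, and the monochromatic components as pieces, splitting the non-bipartite ones as in Lemma~\ref{lem:cover}. This is a template of weight $N/d>2^k$, contradicting Theorem~\ref{thm:bound}.
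\end{proof}

\subsection{Stability}

An \emph{orientation} of a template labels the two sides of each bipartite piece by $0$ and $1$. A set $A$ of types is a \emph{grid} in two colours $i,i'$ if it has a partition into two \emph{$i$-lines} and a partition into two \emph{$i'$-lines} with the following properties.
\begin{itemize}
\item Each $i$-line meets each $i'$-line in a set of weight $1$, called a \emph{quarter}.
\item Types in different $i$-lines are not $i$-joined, and types in different $i'$-lines are not $i'$-joined.
\item No two types of $A$ are joined in any other colour.
\end{itemize}

\begin{thm}\label{thm:tiles}
Suppose that a template with $k$ colours has total weight $2^k$. Then its types can be partitioned into \emph{tiles}, each tile $A$ having a set $J(A)$ of at most two colours, so that the following hold.
\begin{enumerate}[label=\rm(T\arabic*)]
\item\label{T1} $w(A)=2^{|J(A)|}$, and if $|J(A)|=2$ then $A$ is a grid in the colours of $J(A)$.
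\item\label{T2} For each colour $i\notin J(A)$, the tile $A$ lies in one side of one bipartite $i$-piece.
\item\label{T3} For every orientation there is a tile for which all the sides in \ref{T2} are labelled $0$.
\end{enumerate}
\end{thm}

\subsection{Two lemmas about cycles}

A graph is \emph{pancyclic} if it has cycles of all lengths from $3$ to its order. Schmeichel and Hakimi \cite{SH} proved that a graph with degrees $d_1\le\dots\le d_n$, where $n\ge3$, is pancyclic or bipartite provided that $d_j>j$ or $d_{n-j}\ge n-j$ for every $j<n/2$.

\begin{lem}\label{lem:pan}
Let $1\le r\le d$. Suppose that a graph on $2d+1$ vertices has minimum degree larger than $r$, and that all but at most $r$ of its vertices have degree at least $d+1$. Then it is pancyclic.
\end{lem}

\begin{proof}
We have $d_j>j$ for all $j\le d$. Moreover, some two vertices of degree at least $d+1$ are adjacent, and they lie in a triangle.
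\end{proof}

\begin{lem}\label{lem:short}
For fixed $k\ge3$ and $\ell\ge2^k$, and large $N$, every $k$-coloured graph $G$ on $N$ vertices with $\delta(G)>(1-2^{-k})N$ contains a monochromatic $C_\ell$.
\end{lem}

\begin{proof}
For even $\ell$ this follows from the K\H{o}v\'ari--S\'os--Tur\'an theorem, so let $\ell$ be odd and put $r=2^k$. The graph $G$ has more edges than the $r$-partite Tur\'an graph. By a theorem of Simonovits \cite{Sim}, for any fixed $t$ and large $N$ it therefore contains a complete $r$-partite graph with parts of size $t$, together with an edge $ab$ inside the first part. By the bipartite Ramsey theorem we can pass to subsets $X_1,\dots,X_r$ of the parts, of size $2\ell$ and avoiding $a,b$, such that each pair $X_p,X_q$ is joined in a single colour, and each of $a,b$ is joined in a single colour to each $X_p$ with $p\ge2$.

If the resulting colouring of $K_r$ has a monochromatic odd cycle, its blow-up contains $C_\ell$. Otherwise every colour is bipartite, and the bipartitions identify the sets $X_p$ with the points of $\{0,1\}^k$. Sets that differ only in coordinate $i$ are joined in colour $i$, so each $X_p$ has a partner in every colour.

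Now $a$, $b$ and one vertex from each of $X_2,\dots,X_r$ form a $K_{r+1}$. This is not a union of $k$ bipartite graphs, so it has an odd cycle of length at most $r+1\le\ell$ in some colour $i$. The cycle has a vertex in some $X_p$. Replace this vertex by a path of suitable length that starts and ends in $X_p$ and alternates between $X_p$ and its partner in colour $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that there is a sequence of counterexamples $(G,\ell)$ with $N\to\infty$. By Lemma~\ref{lem:short}, $\ell\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Set $d=\ceil{N/2^k}-1$. Then $N\ge2^kd+1$ and $\ell\le2d+2$, and every vertex has at most $d$ non-neighbours, itself included.

Apply the multicolour regularity lemma (see \cite{KS}) with a parameter $\eps$. It gives $m$ disjoint clusters of a common size $h$, covering all but $\eps N$ vertices, such that $1/\eps\le m\le M(\eps,k)$ and all but $\eps m^2$ pairs of clusters are $\eps$-regular in every colour. Let $\eps\to0$ so slowly that $m=o(\ell)$ and $m=o(\eps h)$, and put $\gamma=\eps^{1/4}$. Let $R_i$ be the graph on the clusters whose edges are the regular pairs with density at least $\gamma$ in colour $i$. All but $o(N^2)$ edges of $G$ lie in a pair that belongs to the graph $R_i$ of their own colour.

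Call a component of $R_i$ \emph{large} if it has a $2$-matching of order at least $(2+10\gamma)d/h$. For every cluster $x$ in a large component of $R_i$, fix a neighbour $x^i$ in $R_i$. A vertex in a cluster $x$ is \emph{good} if it has at least $\gamma h/2$ neighbours of colour $i$ in $x^i$, for each $i$ for which $x^i$ is defined. All but at most $k\eps h$ vertices of each cluster are good. In particular, a good vertex in $x$ has a good $i$-coloured neighbour in $x^i$.

The next claim is the usual embedding step in {\L}uczak's method.

\begin{claim}\label{cl:path}
Let $a,b$ be distinct good vertices in clusters of a large component $C$ of $R_i$, let $z\ne a,b$, and let $t\in\{\ell-2,\ell-1\}$. Suppose that $C$ has a walk between the clusters of $a$ and $b$ whose length has the parity of $t$. Then $G-z$ has an $i$-coloured path of length $t$ from $a$ to $b$.
\end{claim}

\begin{proof}
Let $x$ and $y$ be the fixed neighbours of the clusters of $a$ and $b$. There is a walk from $x$ to $y$ that visits all of $C$, has the parity of $t$, and has length at most $4m$. Take a $2$-matching in $C$ of order $q\ge(2+10\gamma)d/h$, and let $r=\lfloor(1-2\gamma)h/2\rfloor$. Lengthen the walk by going back and forth along edges of the $2$-matching, at most $2r$ times for each isolated edge and at most $r$ times for each edge of a cycle. This can add any even number up to $2qr\ge2d$ to the length. We thus get a walk $x=x_1,\dots,x_{t-1}=y$ that visits each cluster at most $(1-\gamma)h$ times.

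All adjacencies below are in colour $i$. Reserve a set $Y\subseteq y\setminus\{a,z\}$ of $\ceil{\eps h}$ neighbours of $b$. Call a vertex available if it is unused and not in $Y\cup\{a,b,z\}$; each cluster will always have at least $\gamma h/2$ available vertices. The vertex $v_0=a$ has at least $\eps h$ available neighbours in $x_1$. Suppose that $v_{s-1}$ has at least $\eps h$ available neighbours in $x_s$. If $s<t-2$ then, by regularity, one of them, $v_s$, has at least $(\gamma-\eps)\gamma h/2\ge\eps h$ available neighbours in $x_{s+1}$. If $s=t-2$, one of them has a neighbour in $Y$, and this completes the path.
\end{proof}

\begin{claim}\label{cl:sides}
The length $\ell$ is odd and every large component is bipartite. Moreover, no vertex of $G$ has good $i$-coloured neighbours in both sides of a large component of $R_i$.
\end{claim}

\begin{proof}
Each large component of $R_i$ has two adjacent clusters with an $i$-coloured edge $ab$ between good vertices. If $\ell$ is even or the component is not bipartite, Claim~\ref{cl:path} with $t=\ell-1$ extends $ab$ to a $C_\ell$. Large components do exist. Indeed, some colour $i$ has average degree at least $(2^k-1)d/k\ge7d/3$ in $G$, so by the Erd\H{o}s--Gallai theorem $R_i$ has a path of length $(7/3-o(1))d/h$. This proves the first sentence. The second follows from Claim~\ref{cl:path} with $t=\ell-2$.
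\end{proof}

We now build a template. For each colour $i$, the bipartite pieces come from the large components of $R_i$. Split every other component as in Lemma~\ref{lem:cover}. As long as two of these both satisfy $2|H|+|K|\le d/h$, merge them, taking the unions of their heads, cores and tails. The resulting sets give the small pieces. All but at most one piece of each colour contain at least $d/(2h)$ clusters, so the number of pieces is bounded in terms of $k$.

The type of a cluster records, for each colour, its piece and the part of that piece in which it lies. Let $V_u$ be the set of good vertices in clusters of type $u$. We may assume that the list of types is the same throughout the sequence and that $|V_u|/d$ tends to a limit $w(u)$. Discard the types with $w(u)=0$. Then $w(V)=2^k$, and $2w(H)+w(K)\le2$ for every small piece. Moreover,
\begin{equation}\label{eq:edges}
\text{all but $o(N^2)$ edges of $G$ lie between types that are joined in the colour of the edge.}
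\end{equation}
Hence some vertex of $V_u$ has only $o(N)$ neighbours in $\bigcup_{v\in F(u)}V_v$, which gives $w(F(u))\le1$. So we have a template, and Theorem~\ref{thm:tiles} applies.

For a tile $A$, let $V_A=\bigcup_{u\in A}V_u$. Let $U_A$ be the set of vertices of $G$ whose edges to $V_A$ all have colours in $J(A)$. If $z\in V_A$ and $i\notin J(A)$, then $z$ has a good $i$-coloured neighbour in the opposite side of its large component, and so none in its own side. By \ref{T2}, it follows that $V_A\subseteq U_A$.

Now let $z$ be any vertex of $G$. By Claim~\ref{cl:sides}, there is an orientation in which, for each $i$, the sides of $i$-pieces labelled $0$ contain no good $i$-coloured neighbour of $z$. By \ref{T3}, $z$ lies in some $U_A$. Since $\sum_A2^{|J(A)|}=2^k$ and $N>2^kd$, some tile $A$ has $|U_A|>2^{|J(A)|}d$.

Choose $U\subseteq U_A$ of size $2^{|J(A)|}d+1$ with $W=U\cap V_A$ as large as possible. Then $|U\setminus W|$ and $|V_A\setminus W|$ are $o(d)$, and every edge of $G[U]$ that meets $W$ has its colour in $J(A)$.

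If $J(A)=\emptyset$, a vertex of $W$ has $d+1$ non-neighbours, which is impossible. If $J(A)=\{i\}$, then in the $i$-coloured graph on $U$ the vertices of $W$ have degree at least $d+1$ and all others have degree at least $d-o(d)$. This graph is pancyclic by Lemma~\ref{lem:pan}. As $\ell$ is odd we have $\ell\le2d+1$, a contradiction.

It remains to consider a grid, say in red and blue. Let $W_{ab}$, for $a,b\in\{0,1\}$, be the subsets of $W$ given by the quarters. Index them so that the \emph{rows} $W_{a0}\cup W_{a1}$ come from the red lines and the \emph{columns} $W_{0b}\cup W_{1b}$ from the blue lines. By \eqref{eq:edges} there are $o(d^2)$ edges between opposite quarters, so by the degree condition all but $o(d^2)$ of the other pairs in $W$ are edges. After removing $o(d)$ vertices from $W$ (but not from $U$), each vertex of $W_{ab}$ is adjacent
\begin{itemize}
\item in red to all but $o(d)$ vertices of $W_{a,1-b}$,
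\item in blue to all but $o(d)$ vertices of $W_{1-a,b}$,
\item in red or blue to all but $o(d)$ vertices of $W_{ab}$.
\end{itemize}
So any two vertices in a row are connected inside the row by red paths of all lengths in $[2,3d/2]$ of one parity: even if they lie in the same quarter, and odd otherwise. These paths can avoid any bounded set of other vertices. Let $G^*$ be the red-blue graph on $U$ formed by the edges that meet $W$.

Suppose that in $G^*$ one vertex $p$ meets all red paths between the rows, and one vertex $q$ meets all blue paths between the columns. Then $U\setminus\{p,q\}$ splits into four sets $U_{ab}\supseteq W_{ab}\setminus\{p,q\}$, with no red edges of $G^*$ between sets with different $a$, and no blue ones between sets with different $b$. A vertex of $W_{1-a,1-b}\setminus\{p,q\}$ has no neighbours in $U_{ab}$, so $|U_{ab}|\le d$, and in fact $|U_{ab}|\le d-1$ because the vertex counts as its own non-neighbour. This gives $|U|\le4d-2$, a contradiction.

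By Menger's theorem and symmetry, we may thus assume that $G^*$ has two disjoint red paths $P,P'$ between the rows. We may take them to meet $W$ only in their ends, and then they have length at most $2$. If a red edge inside a quarter avoided $P$ and $P'$, we could use it to adjust the parity and close $P\cup P'$ to a red $C_\ell$ through the two rows. So every red edge inside a quarter meets $P\cup P'$. Therefore all but at most four vertices of each column have $(2-o(1))d$ blue neighbours in that column.

For each column, consider the vertices of $U$ with at least $d/10$ blue neighbours in it; these include the column itself. There are at most $2d$ of them, as otherwise Lemma~\ref{lem:pan} gives a blue $C_\ell$. Since $|U|=4d+1$, some $z\in U\setminus W$ has fewer than $d/10$ blue neighbours in each column, and so has at least $(2.8-o(1))d$ red neighbours in $W$. Hence $z$ has $\Omega(d)$ red neighbours in both quarters of one row, and $\Omega(d)$ in the other row. One of $P,P'$, say $P$, avoids $z$. Take a red path $xzy$ between the rows, disjoint from $P$, choosing the quarter of $x$ to get the right parity. Together with $P$ and two paths inside the rows, it forms a red $C_\ell$. This contradiction completes the proof. \qed

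\section{The cube}\label{sec:cube}

Fix a template and an orientation. For a type $u$, let $J(u)$ be the set of colours in which $u$ lies in a small piece, and call $j(u)=|J(u)|$ its \emph{dimension}. Let $Q(u)$ be the set of $x\in\{0,1\}^k$ such that $x_i$ is the label of the side of $u$ for every $i\notin J(u)$. Two types \emph{meet} if their subcubes intersect, and $M(u)$ is the set of types that meet $u$. If $v\in M(u)$ and $J(v)\subseteq J(u)$, then $Q(v)\subseteq Q(u)$. Types joined through a bipartite $i$-piece differ in coordinate $i$, which gives the following.
\begin{enumerate}[label=\rm(Q)]
\item\label{Q} If $Q(x)\subseteq Q(u)$ and $v\in M(u)$, then $x$ and $v$ are not joined in any colour outside $J(u)$.
\end{enumerate}
Define
\[ f(x)=\sum_{u:\,x\in Q(u)}w(u)2^{-j(u)}\qquad\text{and}\qquad\kappa(u,v)=2^{-|J(u)\cup J(v)|}. \]
Then $\sum_xf(x)=w(V)$. As $|Q(u)\cap Q(v)|=2^{|J(u)\cap J(v)|}$ for $v\in M(u)$,
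\begin{equation}\label{eq:avg}
\text{the average of $f$ over $Q(u)$ equals }\sum_{v\in M(u)}w(v)\kappa(u,v).
\end{equation}

A \emph{charging} assigns a number $c(u,v)\ge0$ to each ordered pair of meeting types, including $u=v$, so that $c(u,v)+c(v,u)\ge2$. The \emph{load} of $u$ is
\[ \lambda(u)=\sum_{v\in M(u)}w(v)\,c(u,v)\,\kappa(u,v). \]

\begin{lem}\label{lem:moment}
Suppose that some charging has all loads at most $1$. Then $w(V)\le2^k$. If equality holds, then $f\equiv1$, all loads equal $1$, and $c(u,v)+c(v,u)=2$ for all meeting pairs.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eq:avg},
\[ \frac{w(V)^2}{2^k}\le\sum_xf(x)^2=\sum_uw(u)\sum_{v\in M(u)}w(v)\kappa(u,v)\le\sum_uw(u)\lambda(u)\le w(V).\qedhere \]
\end{proof}

Our chargings are built from the following \emph{shares}. If $u$ and $v$ meet and are joined, they are joined through a small piece, by \ref{Q}. Assign the pair to one such piece, and rank its parts as tail $<$ core $<$ head. Let $s(u,v)$ be $0$, $1$ or $2$ according to whether $u$ ranks higher than, equal to, or lower than $v$. Then $s(u,v)+s(v,u)=2$. For meeting types that are not joined, put $s(u,v)=0$. If $u$ lies in a small piece $(H,K,T)$, then, summing over the $v$ for which $uv$ is assigned to this piece,
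\begin{equation}\label{eq:share}
\sum_vw(v)s(u,v)\le\begin{cases}w(H)\le1&\text{if }u\in H,\\ 2w(H)+w(K)\le2&\text{otherwise.}\end{cases}
\end{equation}

\section{Proofs}\label{sec:proofs}

We first prove Theorem~\ref{thm:bound} for templates that model complete graphs, as this shows where the difficulty in the general case lies.

\subsection{Proof of the simplified version}

Suppose that every $F(u)$ is empty. Then $c=s$ is a charging. Since $\kappa(u,v)\le2^{-j(u)}$, inequality \eqref{eq:share} gives $\lambda(u)\le2j(u)2^{-j(u)}\le1$, and Lemma~\ref{lem:moment} applies. \qed

\medskip
In general, giving charge $1$ to the pairs that are not joined leads to the bound $(2j+1)2^{-j}$, which exceeds $1$ exactly when $j\in\{1,2\}$.

\subsection{Proof of the general version}

Call a type $u$ \emph{light} if $j(u)\le2$ and $w(M(u))\le2^{j(u)}$, and \emph{heavy} otherwise. This depends only on $Q(u)$. Types of dimension $0$ are light, because $M(u)\subseteq F(u)$ by \ref{Q}. For $v\in M(u)$, define $c(u,v)$ as follows.
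\begin{enumerate}[label=\rm(C\arabic*)]
\item If $u$ is light, then $c(u,v)=1$ when $J(v)\subseteq J(u)$, and $c(u,v)=2$ otherwise.
\item If $u$ is heavy and $j(u)\ge2$, then $c(u,v)=s(u,v)$ when $v$ is joined to $u$. For $v\in F(u)$, we put $c(u,v)=1$ if $j(u)=2$ and $J(v)\subseteq J(u)$, and $c(u,v)=2$ otherwise.
\item If $u$ is heavy and $j(u)=1$, then $c(u,v)$ is $1$, $\max\{1,s(u,v)\}$ or $s(u,v)$, according to whether $|J(u)\cup J(v)|$ is $1$, $2$ or at least $3$.
\end{enumerate}

\begin{claim}
This is a charging.
\end{claim}

\begin{proof}
Two light types contribute at least $1$ each. Suppose that $u$ is light and $v$ is heavy. If $J(v)\not\subseteq J(u)$ then $c(u,v)=2$. Otherwise $j(v)=1$ and $j(u)=2$, and both contribute at least $1$.

Now let both be heavy. If both have dimension $1$, each contributes at least $1$. If not, and they are joined, each contributes at least its share. Finally, suppose that they are not joined, with $j(u)\ge\max\{2,j(v)\}$. Either $c(u,v)=2$, or $j(u)=2$ and $J(v)\subseteq J(u)$, in which case both contribute at least $1$.
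\end{proof}

By Lemma~\ref{lem:moment}, it remains to show that all loads are at most $1$. If $u$ is light, then $c(u,v)\kappa(u,v)\le2^{-j(u)}$ for all $v\in M(u)$, so $\lambda(u)\le1$. If $j=j(u)\ge3$, then \eqref{eq:share} gives
\begin{equation}\label{eq:high}
\lambda(u)\le(2j+2)2^{-j}\le1,\qquad\text{and}\qquad\lambda(u)\le(2j+1)2^{-j}<1\ \text{ if $u$ lies in a head.}
\end{equation}
The next two claims cover the remaining types.

\begin{claim}\label{cl:two}
If $u$ is heavy and $j(u)=2$, then $\lambda(u)\le1$. The inequality is strict if $s(u,v)>0$ for some $v\in M(u)$ with $J(v)\not\subseteq J(u)$.
\end{claim}

\begin{proof}
Say $J(u)=\{1,2\}$, and let $(H_i,K_i,T_i)$ be the $i$-piece of $u$, for $i=1,2$. The types in $F(u)$ contribute at most $1$ to $4\lambda(u)$. If $u$ lies in a head, \eqref{eq:share} gives $4\lambda(u)\le1+1+2$. This is strict if there is a $v$ as in the statement, since then $\kappa(u,v)\le1/8$.

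Suppose that $u$ lies in no head; we show that $\lambda(u)<1$. Observe that
\begin{equation}\label{eq:notail}
\text{no type $x$ with $Q(x)=Q(u)$ lies in a tail but in no head,}
\end{equation}
as otherwise $w(M(u))=w(M(x))\le1+1+2$. In particular, $u\in K_1\cap K_2$. Put $B_i=(H_i\cup K_i)\cap M(u)$. Then $M(u)\subseteq F(u)\cup B_1\cup B_2$, so $w(B_1\cup B_2)>3$. As $w(B_i)\le2-w(H_i)$, we get
\[ w(B_1\setminus B_2)>1,\qquad w(B_2\setminus B_1)>1,\qquad w(B_1\cap B_2)+w(H_1)+w(H_2)<1. \]

We claim that $\kappa(u,x)\le1/8$ for every $x\in(K_1\cap B_1)\setminus B_2$. If not, then $Q(x)\subseteq Q(u)$. As $w(F(x))\le1$, the type $x$ is joined to some $v\in B_2\setminus B_1$, and by \ref{Q} the colour is $1$ or $2$. It is not $1$, because $x\in K_1$ and $v\notin H_1\cup K_1$. So $x$ lies in the $2$-piece of $u$, and hence in $T_2$. This contradicts \eqref{eq:notail}. The same holds with the two colours exchanged. Therefore
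\begin{align*}
4\lambda(u)&\le1+2w(H_1)+2w(H_2)+w(B_1\cap B_2)+\tfrac12\big(w(K_1)+w(K_2)\big)\\
&\le3+w(H_1)+w(H_2)+w(B_1\cap B_2)<4.\qedhere
\end{align*}
\end{proof}

\begin{claim}\label{cl:one}
Let $u$ be heavy with $j(u)=1$, and let $P=(H,K,T)$ be its small piece. Then the set $E=\{v:Q(v)=Q(u)\}$ is contained in $H\cup K$, and $\lambda(u)\le1$.
\end{claim}

\begin{proof}
Say $J(u)=\{1\}$, and write $M=M(u)$, so that $w(M)>2$. By \ref{Q}, each type in $E$ is $1$-joined to a subset of $M$ of weight at least $w(M)-1$. This exceeds both $w(M)/2$ and $1$. The first bound shows that $E\subseteq P$, and the second that $E\cap T=\emptyset$.

The subcube of each type in $P\cap M$ contains $Q(u)$, and $w(P\cap M)>1$. So $M$ has no type of dimension $0$, as such a type would meet all of $P\cap M$ and be joined to none of it. Thus $\kappa(u,v)\le1/4$ for all $v\in M\setminus E$. Let
\[ Z=\{v\in M\setminus(H\cup K):|J(v)\setminus\{1\}|=1\}. \]
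Outside $H\cup K$, the charge $c(u,v)$ is $1$ on $Z$ and $0$ elsewhere. It is $1$ on $E$, at most $1$ on $K$, and at most $2$ on $H$. Hence
\[ 4\lambda(u)\le2w(H)+w(K)+w(E\cap K)+w(Z)\le2+w(E\cap K)+w(Z). \]
No type in $E\cap K$ is joined to a type in $Z$. So if both sets are non-empty, each has weight at most $1$, and we are done. We are also done if $Z=\emptyset$, or if $E\cap K=\emptyset$ and $w(Z)\le2$.

We may therefore assume that $E\subseteq H$ and $w(Z)>2$. Now $c(u,v)\le1$ for all $v\in M$, so
\begin{equation}\label{eq:head}
4\lambda(u)\le w(E)+w(H)+w(M\setminus H).
\end{equation}
Since $Z\setminus P\subseteq F(u)$, the set $S=Z\cap T$ has weight larger than $1$. Each $t\in S$ meets all of $M$ and lies in exactly one small piece besides $P$, and only through that piece can it be joined to types in $M\setminus H$. That piece therefore contains a subset of $Z$ of weight at least $w(Z)-1>w(Z)/2$. Every type in $Z$ lies in just one small piece of a colour other than $1$, so this is the same piece $(H',K',T')$ for all $t\in S$. As $w(Z)-1>1$, we have $S\subseteq H'\cup K'$.

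Since $w(S)>1\ge w(H')$, some $t\in S$ lies in $K'$. Considering the types joined to $t$ gives
\[ w(M\setminus H)\le1+w(H'\cup K')\le3-w(H'). \]
Since $w(Z)>2$, some $v\in Z$ lies outside $H'\cup K'$. Then $v\notin S$, so $v\notin P$, and $v$ is joined to no type in $E\cup(S\cap K')$. Thus $w(E)+w(S)-w(H')\le1$, which gives $w(E)<w(H')$. Substituting in \eqref{eq:head}, we find that $4\lambda(u)<4$.
\end{proof}

This completes the proof of Theorem~\ref{thm:bound}. \qed

\section{The case of equality}\label{sec:equality}

In this section we prove Theorem~\ref{thm:tiles}. We start with two properties of a grid in colours $i,i'$.
\begin{enumerate}[label=\rm(G\arabic*)]
\item\label{G1} For each type $v$ of the grid, $F(v)$ is exactly the quarter opposite to that of $v$.
\item\label{G2} Each $i$-line lies in a single $i$-piece. If this piece is small, its head and core lie in the line.
\end{enumerate}
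Property \ref{G1} holds because the opposite quarter has weight $1$ and is contained in $F(v)$. It follows that the two quarters of an $i$-line are completely $i$-joined, so they lie in one piece. If this is a small piece $(H,K,T)$, then either one of the two quarters lies in $H$, or neither meets $T$. In both cases the line already contributes $2$ to $2w(H)+w(K)$, proving \ref{G2}.

\subsection{Two colours}

\begin{lem}\label{lem:grid}
A template with two colours and total weight $4$, all of whose pieces are small, is a grid.
\end{lem}

\begin{proof}
Say that a colour \emph{splits} if the types can be partitioned into two halves of weight $2$ with no joins of that colour between them.

Suppose that colour $2$ splits. Each type is $1$-joined to weight at least $1$ in the other half, so each $1$-piece has weight at least $1$ in both halves. If there are two $1$-pieces, we have a grid. Suppose that there is only one, $(H,K,T)$. Then $T\ne\emptyset$, and a type in $T$ forces $H$ to have weight $1$ and to lie in the other half, so $K=\emptyset$. But then the half containing $H$ also meets $T$, and the same reasoning gives a contradiction.

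It thus suffices to derive a contradiction from the assumption that neither colour splits. Under this assumption no core has weight $2$, so $w(H\cup K)<2$ for every piece. As each type is joined to weight at least $3$, a type that lies in no head must lie in two cores.

Suppose that $u\in K_1\cap K_2$, where $(H_i,K_i,T_i)$ is the $i$-piece of $u$, and let $B_i=H_i\cup K_i$. Then $w(B_1\cup B_2)\ge3$, so $B_1\setminus B_2$ and $B_2\setminus B_1$ both have weight larger than $1$. Hence there is a type $x\in K_1\setminus B_2$, and it is joined to a type in $B_2\setminus B_1$, necessarily in colour $2$. So $x\in K_1\cap T_2$, which is impossible.

So every type lies in a head. All types meet, and by \eqref{eq:share} we have $w(F(u))+\sum_vw(v)s(u,v)\le4$ for every $u$. The weighted average of the left-hand side is $w(V)=4$, so equality always holds. If $u$ lies in a head $H$, equality means that $w(H)=1$, that the pair $uu$ is assigned to the piece of $H$, and that the other colour contributes $2$. Thus $u$ lies in a tail in the other colour.

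The types are therefore partitioned into four heads of weight $1$, and distinct heads of the same colour are not joined at all. So there are two heads $H_1,H_1'$ of colour $1$ and two heads $H_2,H_2'$ of colour $2$, and heads of different colours are completely joined. A type in $H_2$ lies outside the $1$-piece of one of $H_1,H_1'$, so it is $2$-joined to all of that head. Thus the piece of $H_2$ contains one of $H_1,H_1'$, and likewise the piece of $H_2'$ contains the other. So colour $2$ splits, a contradiction.
\end{proof}

\subsection{Cells}

From now on we fix a template of weight $2^k$. By Lemma~\ref{lem:moment} and Section~\ref{sec:proofs}, for every orientation we have $f\equiv1$, all loads equal $1$, and $c(u,v)+c(v,u)=2$ for all meeting pairs. Given an orientation, a \emph{cell} is a set $M(u)$ where $Q(u)$ is maximal, under inclusion, among the subcubes of types. Its subcube, colours and dimension are $Q(u)$, $J(u)$ and $j(u)$.

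\begin{lem}\label{lem:cells}
For every orientation, the cells partition $V$ and their subcubes partition $\{0,1\}^k$. A cell has dimension $j\le2$ and weight $2^j$, and its subcube contains the subcubes of all its types. If $j\le1$, all these subcubes are equal. If $j=2$, the cell is a grid in its two colours.
\end{lem}

\begin{proof}
There is no type $u$ with $j=j(u)\ge3$. Indeed, by \eqref{eq:high} it would lie in no head. Then $w(M(u))\le2j+1<2^j$, and by \eqref{eq:avg} the average of $f$ over $Q(u)$ would be less than $1$. Also by \eqref{eq:avg},
\begin{equation}\label{eq:light}
\text{if $u$ is light, then $w(M(u))=2^{j(u)}$ and $Q(v)\subseteq Q(u)$ for all $v\in M(u)$.}
\end{equation}

Next, let $u$ be heavy with $J(u)=\{i\}$. We claim that $Q(u)\subseteq Q(v)$ for some $v$ of dimension $2$. The set $E$ of types with subcube $Q(u)$ has weight at most $2$, since $f\equiv1$, so there is a type $x\in M(u)\setminus E$. If the claim fails, no type in $M(u)\setminus E$ lies in a small $i$-piece. Then $M(u)\setminus E\subseteq F(u)$, so $w(E)>1$, and also $E\subseteq F(x)$. This is a contradiction.

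Now suppose that $u$ is heavy and $j(u)=2$. By \eqref{eq:avg}, some $v\in M(u)$ has $J(v)\not\subseteq J(u)$. By \eqref{eq:light}, any such $v$ is heavy, and by the previous paragraph we may take $j(v)=2$. If $u$ and $v$ are not joined, then $c(u,v)+c(v,u)=4$. If they are joined, one of the two shares is positive, and Claim~\ref{cl:two} gives a load below $1$. Both are impossible.

So every maximal subcube belongs to a light type. All assertions but the last now follow from \eqref{eq:light} and $f\equiv1$, using that types of dimension $0$ are light.

Let $A=M(u)$ be a cell with $J(u)=\{1,2\}$. By \ref{Q}, no other colour joins two types of $A$. By \eqref{eq:light}, the types in $A$ of dimension less than $2$ are heavy and have dimension $1$. Let $E^0$ and $E^1$ consist of the types $v\in A$ with $J(v)=\{1\}$ and with label $0$ and $1$, respectively, in colour $2$. We claim that one of them has weight at most $1$. Otherwise $u$ is joined to a type in each, necessarily in colour $1$. By Claim~\ref{cl:one}, $E^0\cup E^1$ then lies in the union of the head and core of the $1$-piece of $u$, which has weight at most $2$, a contradiction.

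Restrict the template to $A$ and the colours $1,2$. Replace its bipartite $2$-pieces by a single small piece, whose head is the lighter of $E^0,E^1$ and whose tail is the other. Treat the bipartite $1$-pieces similarly. Every join is preserved, so we get a template, which is a grid by Lemma~\ref{lem:grid}. Hence $A$ is a grid in the original template too.
\end{proof}

\subsection{Changing the orientation}

Cells may depend on the orientation, whereas tiles must not. Call a cell with colours $J$ \emph{whole} if it lies in a single $i$-piece for every $i\notin J$. A whole cell $M(u)$ is a cell in every orientation. Indeed, the subcubes of its types always lie in $Q(u)$, and since it has weight $2^{j(u)}$ and $f\equiv1$, no other type can meet $u$.

\begin{proof}[Proof of Theorem~\ref{thm:tiles}]
Let $A=M(u)$ be a cell, in some orientation, that is not whole. Then there are a colour $i\notin J(u)$ and an $i$-piece $C$ that intersects $A$ and does not contain $u$. Consider the new orientation obtained by swapping the labels of $C$. In it, the types of $A\cap C$ no longer meet $u$.

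The dimension of $A$ is not $0$. Otherwise, in both orientations $M(u)$ would be a subset of $F(u)$ of weight $1$, and so would equal $F(u)$.

Nor is it $2$. Otherwise, the new cell $A'$ of $u$ is a grid in the same colours as $A$. By \ref{G1}, applied to $u$ and to a type in $F(u)$, the set $A\cap A'$ contains two opposite quarters of $A$, so it intersects every line of $A$. Take $v\in A\cap C$. By \ref{G1}, $v$ is joined to itself, so it lies in the head or core of a small piece $P$ with colour in $J(u)$. By \ref{G2}, $P$ contains a line of $A$, so it intersects $A'$. Applying \ref{G2} to $A'$ now gives $v\in A'$, a contradiction.

Thus cells of dimension $0$ and $2$ are always whole. It follows that the types of $A$ lie in cells of dimension $1$ in every orientation. Say $J(u)=\{1\}$, and let $Q^*$ be the reflection of $Q(u)$ in coordinate $i$. Let $A^*$ be the set of types whose subcube was $Q^*$ in the old orientation, and put
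\[ A_0=A\setminus C,\qquad A_1=A\cap C,\qquad A_0^*=A^*\setminus C,\qquad A_1^*=A^*\cap C. \]
The new cells containing $A_0$ and $A_1$ are $A_0\cup A_1^*$ and $A_1\cup A_0^*$. As these have weight $2$, we get $w(A_0^*)=w(A_0)$ and $w(A_1^*)=w(A_1)$. In particular $A^*$ has weight $2$, so it is a cell of the old orientation, and it is not whole. Call $A_0$ and $A_0^*$ \emph{partners}, and likewise $A_1$ and $A_1^*$.

We show that $\tilde A=A\cup A^*$ is a grid in the colours $1,i$. No other colour joins two of its types, and colour $i$ joins only types in partner sets. So if $v\in\tilde A$ and $X$ is the partner of the set containing $v$, then $v$ is $1$-joined to weight at least $3-w(X)>1$ in $\tilde A\setminus X$. Hence no type of $\tilde A$ lies in a tail, and each is $1$-joined to weight at most $2$ in $\tilde A$. It follows that $w(X)\ge1$ for all four sets $X$, so they all have weight $1$. It also follows that $v$ lies in a core $K\subseteq\tilde A\setminus X$ of weight $2$, whose piece has an empty head. This holds for every type in $K$, so $K$ is the union of one set from each pair of partners. Thus $\tilde A$ is a grid, whose $1$-lines are two cores and whose $i$-lines are $A_0\cup A_0^*$ and $A_1\cup A_1^*$.

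By \ref{G1}, we have $\tilde A=K\cup\bigcup_{x\in K}F(x)$, where $K$ is the unique core containing any given type of $\tilde A$. So two grids obtained by this construction are equal or disjoint.

We claim that $\tilde A$ lies in a single $i'$-piece for each $i'\notin\{1,i\}$. If not, one of the cells $A$, $A^*$ and $A_0\cup A_1^*$ does not, since the third intersects the other two. Applying the construction to that cell and the colour $i'$ gives a grid in the colours $1,i'$ that intersects $\tilde A$, and so equals $\tilde A$. But then two types of $\tilde A$ are $i'$-joined, a contradiction. All types of $\tilde A$ have the same label in colour $i'$, so they lie in one side of this piece.

Take as tiles the whole cells, with their own colours, and the grids $\tilde A$, with their two colours. Each $\tilde A$ is a union of two cells that are not whole, so it is disjoint from all whole cells. Hence the tiles partition $V$, and they satisfy \ref{T1} and \ref{T2}. Finally, given an orientation, consider the cell whose subcube contains $(0,\dots,0)$. It lies in a tile whose colours include its own, and this tile satisfies \ref{T3}.
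\end{proof}

\end{document}
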